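\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A Short Derivation of the 2d Cubic NLS with Switchable Traps]
{A Smoothing Estimate and a Short Derivation of the 2d Cubic Nonlinear
Schr\"odinger Equation with Switchable Quadratic Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
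We give a short proof of X.~Chen's theorem that the 2d cubic NLS with an
anisotropic switchable quadratic trap is the large $N$ limit of the dynamics
of $N$ bosons. The proof needs no hierarchy and no bound on the many-body
kinetic energy. It rests on one smoothing estimate in Fock space, which
follows from the one-particle Strichartz inequality. The same argument covers
every scaling exponent $\beta>0$, bounded integrable interactions of either
sign, and factorized initial data in $L^2$, for as long as the solution of the
NLS exists.
\end{abstract}

\maketitle

\section{Introduction}

In experiments on Bose-Einstein condensation \cite{Anderson,Davis}, a dilute
gas is prepared in a trap and is observed after the trap has been changed or
released. One would like to know that the gas stays condensed during the
change, and that the condensate obeys the cubic nonlinear Schr\"odinger
equation (NLS). X.~Chen \cite{Chen} modeled the process by a quadratic
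potential whose strength in each direction depends on time. In two dimensions
the one-particle Hamiltonian is
\[
h(t)=\frac12\Big(-\Delta+\eta_1(t)\,(x^{(1)})^2+\eta_2(t)\,(x^{(2)})^2\Big),
\qquad x=(x^{(1)},x^{(2)})\in\R^2,
\]
and the $N$-body wave function solves
\begin{equation}\label{eq:N}
i\partial_t\psi_N=\sum_{j=1}^N h_{x_j}(t)\psi_N
+\frac1N\sum_{j<l}V_N(x_j-x_l)\psi_N,
\qquad \psi_N(0)=\phi_0^{\otimes N},
\end{equation}
where $V_N(x)=N^{2\beta}V(N^\beta x)$. Throughout, $\|\phi_0\|_2=1$ and $V$
is real and even, as Bose symmetry requires. The expected limit is
\begin{equation}\label{eq:NLS}
i\partial_t\phi=h(t)\phi+b_0|\phi|^2\phi,\qquad \phi(0)=\phi_0,
\qquad b_0=\int V .
\end{equation}
The two equations are compared through the marginal densities
$\gamma_N^{(k)}=\Tr_{k+1,\dots,N}|\psi_N\rangle\langle\psi_N|$.

\begin{theorem}\label{thm:main}
Let $\beta>0$, $V\in L^1\cap L^\infty$, $\eta_1,\eta_2\in C([0,T];\R)$ and
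$\phi_0\in L^2(\R^2)$. Let
\begin{equation}\label{eq:class}
\phi\in C([0,T];L^2)\cap L^4([0,T]\times\R^2)
\end{equation}
solve \eqref{eq:NLS}. Then, for every $k\ge1$,
\[
\sup_{0\le t\le T}\Tr\Big|\gamma_N^{(k)}(t)
-|\phi(t)\rangle\langle\phi(t)|^{\otimes k}\Big|\to0
\qquad\text{as }N\to\infty .
\]
\end{theorem}

The main theorem of \cite{Chen} is a special case.

\begin{corollary}[{\cite[Theorem 1]{Chen}}]\label{cor:Chen}
Let $0<\beta<\frac34$ and $0\le V\in L^1\cap W^{2,\infty}$. For $l=1,2$, let
$\eta_l\ge0$ be of class $C^1$ on $[0,\infty)$, with
\begin{equation}\label{eq:switch}
\dot\eta_l(0)=0,\qquad \operatorname{supp}\dot\eta_l\subset[0,T_0],\qquad
T_0\sqrt{\sup\eta_l}<\frac\pi2 .
\end{equation}
Assume that the energy per particle of $\psi_N(0)$ is bounded in $N$. Then
$\gamma_N^{(k)}(t)\to|\phi(t)\rangle\langle\phi(t)|^{\otimes k}$ in the
Hilbert-Schmidt norm for all $t\in[0,T_0]$ and $k\ge1$.
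\end{corollary}

Indeed, these hypotheses give $b_0\ge0$ and $\phi_0\in H^1$. The solution of
\eqref{eq:NLS} then exists in the class \eqref{eq:class} with $T=T_0$. This
fact concerns the NLS alone, and we check it in Lemma \ref{lem:NLS} of the
appendix.

\begin{example}\label{ex:on}
Corollary \ref{cor:Chen} allows a trap which is off at time zero and is then
turned on, together with $\phi_0\in H^1$ such that $|x|\phi_0\notin L^2$.
Even for $V=0$, the energy is then infinite as soon as $\eta_1,\eta_2>0$.
This is one reason to look for a proof which does not propagate the energy.
\end{example}

The proof in \cite{Chen} follows the hierarchy method of Erd\H os, Schlein
and Yau \cite{ESY}. It removes the trap by a lens transform, adapts the higher
energy estimates and the compactness argument of Kirkpatrick, Schlein and
Staffilani \cite{KSS}, and proves uniqueness for the limiting hierarchy by a
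collapsing estimate and the board game of Klainerman and Machedon \cite{KM}.

Several later derivations of the 2d cubic NLS avoid hierarchies. Jeblick,
Leopold and Pickl \cite{JLP} use the counting method for all $\beta>0$, with
compactly supported $V\ge0$ and $H^3$ solutions. Nam and Napi\'orkowski
\cite{NN19} prove a norm approximation for $\beta<1$ by means of kinetic
energy bounds and a truncated dynamics. Bo\ss mann, Dietze and Nam \cite{BDN}
reach $\beta<\frac32$ for arbitrarily attractive interactions and $H^4$ data
without a trap. They need no kinetic bound for the full dynamics, but they do
use one for the truncated dynamics. The closest result is that of Reichmann
\cite{Reichmann}, who treats all $\beta>0$ and time dependent traps. There
$\phi_0$ has four derivatives and four moments in $L^2$, and the traps at
different times are comparable, which excludes turning a trap on or off. These
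works allow correlated initial states, which we do not consider. Each of them
controls the singular interaction by the kinetic energy.

We control it by integrating in time instead. The framework is the coherent
state method of Hepp \cite{Hepp} and Ginibre and Velo \cite{GV}, with the
projection onto $N$ particles of Rodnianski and Schlein \cite{RS}. The linear
equation for pair excitations comes from Grillakis and Machedon \cite{GM1}, in
the form given in \cite{NN17}. Kato smoothing \cite{Kato} in the relative
coordinate of two particles was used for weakly coupled systems by Iorio and
O'Carroll \cite{IO}, and for the Coulomb mean field limit by Fr\"ohlich,
Knowles and Schwarz \cite{FKS}. Space-time estimates on finitely many sectors
of Fock space appear in \cite{GM2}. The step which is new, as far as we know,
is Theorem \ref{thm:low} below: \emph{every} normalized solution of the exact
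fluctuation equation obeys a smoothing estimate in the sectors with at most
$N^\eps$ excitations. It replaces the kinetic energy bounds, the truncated
dynamics and the propagation of regularity for the condensate.

\subsection{Main Auxiliary Theorems}

We assume the hypotheses of Theorem \ref{thm:main} and take $N$ large.
Constants may depend on the data of that theorem and on the parameters
$\eps,\delta,m$ below. They do not depend on $N$, $k$, $\rho$ or the interval
$I$. Let $u=u_N$ solve the Hartree equation
\begin{equation}\label{eq:Hartree}
i\partial_tu=h(t)u+(V_N*|u|^2)u,\qquad u(0)=\phi_0 .
\end{equation}

Let $\cF=\bigoplus_{n\ge0}L^2_{\mathrm{sym}}(\R^{2n})$ be the bosonic Fock
space, with vacuum $\Omega$, number operator $\cN$, and annihilation operators
$(a_x\xi)_n=\sqrt{n+1}\,\xi_{n+1}(x,\cdot)$ and
$a(f)=\int\overline{f(x)}a_x\,dx$. Put $\Pi_k=\mathbf 1(\cN\le k)$ and
$\cD=\bigcap_mD(\cN^m)$. For a one-particle operator $J$, the operator
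$d\Gamma(J)$ acts as $\sum_jJ_{x_j}$ in each sector. Let $U(t,s)$ be the
propagator of $h$, so that $\bU(t,s)=\bigoplus_nU(t,s)^{\otimes n}$ is the
propagator of $\bH=d\Gamma(h)$. All equations are understood in Duhamel form
with respect to $U$ or $\bU$.

Set
\[
B^0_{xy}=u(x)u(y),\qquad B^1_{xy}=u(x)a_y+u(y)a_x,\qquad B^2_{xy}=a_xa_y,
\]
and, with $j,l\in\{0,1,2\}$,
\begin{equation}\label{eq:Lm}
\cL_m=\frac12\sum_{j+l=m}\iint V_N(x-y)\,(B^j_{xy})^*B^l_{xy}\,dx\,dy .
\end{equation}
As we recall in Section \ref{sec:prep}, the fluctuations around $u$ solve
\begin{equation}\label{eq:fluct}
i\partial_t\Phi=(\bH+\cL_2+\lambda\cL_3+\lambda^2\cL_4)\Phi
\end{equation}
with $\lambda=N^{-1/2}$. The case $\lambda=0$ is Bogoliubov's approximation.

We measure $B^0,B^1,B^2$ by three nonnegative multiplication operators
$A_0,A_1,A_2$. With $g=(|V_N|*|u|^2)^{1/2}$, they are given on the
$n$-particle sector by
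\[
A_0^2=\int g^2|u|^2\,dx,\qquad A_1^2=\sum_{j=1}^n g(t,x_j)^2,\qquad
A_2^2=\sum_{j\ne l}|V_N(x_j-x_l)| .
\]
For an interval $I\subset[0,T]$, write
\[
\mu(I)=\int_I\big(1+\|u(t)\|_4^4\big)\,dt,\qquad
\|f\|_{L^2(I)}^2=\int_I\|f(t)\|^2\,dt .
\]

\begin{theorem}[Smoothing estimate]\label{thm:smooth}
Let $\eps>0$, $0<\rho\le1$, $k\ge1$, and let $I=[t_0,t_1]$ satisfy
$\mu(I)\le\rho^4$. Put $(\kappa_0,\kappa_1,\kappa_2)=(\rho^2,\rho,N^\eps)$.
Suppose that $f,F\in C(I;\Pi_k\cF)$ satisfy $i\partial_tf=\bH f+F$, and that
\[
|\langle\xi,F(t)\rangle|\le\sum_{j=0}^2\sigma_j(t)\|A_j(t)\xi\|
\qquad\text{for all }\xi\in\Pi_k\cF
\]
with nonnegative $\sigma_j\in L^2(I)$. Then
\[
\sup_I\|f\|+\max_{0\le l\le2}\frac{\|A_lf\|_{L^2(I)}}{k\kappa_l}
\le C\|f(t_0)\|+Ck\sum_{j=0}^2\kappa_j\|\sigma_j\|_{L^2(I)} .
\]
\end{theorem}

The next two theorems are both applications of Theorem \ref{thm:smooth}.

\begin{theorem}[Sectors with few excitations]\label{thm:low}
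Let $0<\eps\le\frac16$, $M=\lceil N^\eps\rceil$ and
$\lambda\in\{0,N^{-1/2}\}$. Every solution $\Phi\in C([0,T];\cD)$ of
\eqref{eq:fluct} with $\|\Phi(t)\|=1$ satisfies
\[
\|A_l\Pi_M\Phi\|_{L^2([0,T])}\le CN^{8\eps},\qquad l=0,1,2,
\]
with $C$ independent of $\Phi$.
\end{theorem}

\begin{theorem}[Number of pair excitations]\label{thm:pairs}
Let $\Psi$ solve \eqref{eq:fluct} with $\lambda=0$ and $\Psi(0)=\Omega$. For
every integer $m\ge1$ and every $\delta>0$,
\[
\sup_{0\le t\le T}\|(\cN+1)^m\Psi(t)\|\le CN^\delta .
\]
\end{theorem}

By Theorem \ref{thm:pairs}, $\Psi$ is negligible outside the sectors covered
by Theorem \ref{thm:low}. In those sectors the last two terms of
\eqref{eq:fluct} are small, because they carry a factor $N^{-1/2}$. This will
give Theorem \ref{thm:main}.

\subsection{Organization of the Paper}

Section \ref{sec:smooth} proves Theorem \ref{thm:smooth}. Section
\ref{sec:prep} compares $u$ with $\phi$ and derives \eqref{eq:fluct}. Theorems
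\ref{thm:low} and \ref{thm:pairs} are proved in Sections \ref{sec:low} and
\ref{sec:pairs}, and Theorem \ref{thm:main} in Section \ref{sec:main}. The
appendix supplies proofs of two standard facts, one on quadratic Hamiltonians
and one on the NLS.

\section{Proof of Theorem \ref{thm:smooth} / The Smoothing Estimate}
\label{sec:smooth}

We use the Strichartz estimates for $h$. They follow from Fujiwara's
dispersive bound \cite{Fujiwara} and from \cite{KT}; see
\cite[Section 2]{Carles}. The propagator $U(t,s)$ is unitary and strongly
continuous on $L^2(\R^2)$. If $2\le q<\infty$ and $\frac1p+\frac1q=\frac12$,
then, uniformly in $I=[t_0,t_1]\subset[0,T]$,
\begin{align}
\|U(t,t_0)v\|_{L^p(I;L^q)}&\le C_q\|v\|_2,\label{eq:S1}\\
\Big\|\int_{t_0}^tU(t,s)G(s)\,ds\Big\|_{L^\infty(I;L^2)\cap L^4(I\times\R^2)}
&\le C\|G\|_{L^{4/3}(I\times\R^2)} .\label{eq:S2}
\end{align}
By \eqref{eq:S1} and H\"older's inequality, for every interval $I'\subset I$,
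\begin{equation}\label{eq:Kato}
\|G\,U(t,t_0)v\|_{L^2(I'\times\R^2)}\le C_q\|G\|_{L^q(I';L^p)}\|v\|_2 .
\end{equation}
By Fubini's theorem, \eqref{eq:Kato} remains true when $v$ depends on
additional variables and the $L^2$ norms are taken in those variables as well.

\subsection{The free evolution}

Fix $q=\max(4,2\beta/\eps)$. We claim that if $I'\subset I$ and
$\mu(I')\le\theta\rho^4$ with $0<\theta\le1$, then
\begin{equation}\label{eq:free}
\|A_l\bU(t,t_0)\xi\|_{L^2(I')}\le Ck\kappa_l\theta^{1/q}\|\xi\|,
\qquad \xi\in\Pi_k\cF .
\end{equation}
Both $A_l$ and $\bU$ preserve the sectors, so we may assume that $\xi$ has
exactly $n\le k$ particles. Young's inequality gives
\[
A_0^2\le\|V\|_1\|u\|_4^4,\qquad \|g\|_4^2\le\|V\|_1\|u\|_4^2 .
\]
Thus $\|A_0\|_{L^2(I')}\le C\mu(I')^{1/2}$, which proves the case $l=0$.

For $l=1$, use the symmetry of $\xi$, and the unitarity of $U$ in
$x_2,\dots,x_n$, to write
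\[
\|A_1\bU(t,t_0)\xi\|^2=n\,\|g(t,x_1)U_{x_1}(t,t_0)\xi\|^2 .
\]
Now apply \eqref{eq:Kato} with both exponents equal to $4$, and note that
$\|g\|_{L^4(I'\times\R^2)}\le C\mu(I')^{1/4}$.

For $l=2$, let $z=(x_1-x_2)/\sqrt2$ and $z'=(x_1+x_2)/\sqrt2$. Because the
trap is quadratic, $h_{x_1}+h_{x_2}=h_z+h_{z'}$, and so
$U_{x_1}U_{x_2}=U_zU_{z'}$. With $G(z)=|V_N(\sqrt2z)|^{1/2}$, we obtain
\[
\|A_2\bU(t,t_0)\xi\|^2=n(n-1)\,\|G(z)U_z(t,t_0)\xi\|^2 .
\]
Since
\[
\|G\|_{L^q(I';L^p)}\le|I'|^{1/q}\|V_N\|_{p/2}^{1/2}
=|I'|^{1/q}N^{2\beta/q}\|V\|_{p/2}^{1/2}\le C\theta^{1/q}N^\eps,
\]
\eqref{eq:Kato} completes the proof of \eqref{eq:free}.

\subsection{The Duhamel term}

For an interval $I'\subset I$, put $F_{I'}=\int_{I'}\bU(t_0,s)F(s)\,ds$. Pair
this vector with $\xi\in\Pi_k\cF$. The hypothesis on $F$, Cauchy-Schwarz in
time and \eqref{eq:free} with $\theta=1$ give
\begin{equation}\label{eq:dual}
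\|F_{I'}\|\le Ck\sum_j\kappa_j\|\sigma_j\|_{L^2(I')} .
\end{equation}
Since $f(t)=\bU(t,t_0)\big(f(t_0)-iF_{[t_0,t)}\big)$, this bounds
$\sup_I\|f\|$. The contribution of $f(t_0)$ to $A_lf$ is bounded by
\eqref{eq:free}.

For the remaining term we use the bisection argument of Christ and Kiselev
\cite{CK}. Cut $[t_0,t_1)$ repeatedly into half-open halves of equal
$\mu$-measure. Let $\mathcal I_n$ be the family of $2^n$ intervals of
generation $n\ge0$, and let $I'_-$ and $I'_+$ be the left and right halves of
$I'$. For $s<t$ in $[t_0,t_1)$ there is exactly one $I'$ with $s\in I'_-$ and
$t\in I'_+$. Hence
\[
F_{[t_0,t)}=\sum_{n\ge0}\sum_{I'\in\mathcal I_n}
\mathbf 1_{I'_+}(t)\,F_{I'_-} .
\]
The intervals of one generation are disjoint. So \eqref{eq:free} with
$\theta=2^{-n}$, followed by \eqref{eq:dual}, yields
\begin{align*}
\|A_l\bU(t,t_0)F_{[t_0,t)}\|_{L^2(I)}
&\le Ck\kappa_l\sum_{n\ge0}2^{-n/q}
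\Big(\sum_{I'\in\mathcal I_n}\|F_{I'_-}\|^2\Big)^{1/2}\\
&\le Ck^2\kappa_l\sum_j\kappa_j\|\sigma_j\|_{L^2(I)} .
\end{align*}
This proves Theorem \ref{thm:smooth}.

\section{The Hartree Equation and the Weyl Transform / Preparation for
Theorems \ref{thm:low} and \ref{thm:pairs}}\label{sec:prep}

For fixed $N$ the potential $V_N$ is bounded, so the nonlinearity in
\eqref{eq:Hartree} is locally Lipschitz on $L^2$. The mass is conserved.
Therefore $u$ exists on $[0,T]$, $\|u(t)\|_2=1$, and $U(0,t)u(t)$ is a $C^1$
curve in $L^2$. Duhamel's formula and \eqref{eq:S1} show that
$u\in L^4([0,T]\times\R^2)$.

\begin{lemma}\label{lem:Hartree}
As $N\to\infty$, $u_N\to\phi$ in $C([0,T];L^2)\cap L^4([0,T]\times\R^2)$. In
particular, $\mu([0,T])\le C$.
\end{lemma}

\begin{proof}
The inequalities of H\"older and Young give, in space-time norms,
\[
\|(V_N*(f_1f_2))f_3\|_{4/3}\le\|V\|_1\|f_1\|_4\|f_2\|_4\|f_3\|_4 .
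\]
Since $|\phi|^2\in L^2_{t,x}$, we have $V_N*|\phi|^2\to b_0|\phi|^2$ in
$L^2_{t,x}$. Thus $e_N=(V_N*|\phi|^2-b_0|\phi|^2)\phi\to0$ in $L^{4/3}_{t,x}$.
On $I=[t_0,t_1]$, consider the continuous function
\[
X(t)=\|u-\phi\|_{L^\infty([t_0,t];L^2)}+\|u-\phi\|_{L^4([t_0,t]\times\R^2)} .
\]
By \eqref{eq:S1} and \eqref{eq:S2},
\[
X(t)\le C\big(\|(u-\phi)(t_0)\|_2+\|e_N\|_{4/3}\big)
+C\big(\|\phi\|_{L^4(I\times\R^2)}^2+X(t)^2\big)X(t).
\]
Divide $[0,T]$, independently of $N$, into finitely many intervals on which
$C\|\phi\|_{L^4(I\times\R^2)}^2\le\frac12$. On each of them, the continuity of
$X$ shows that $\|(u-\phi)(t_0)\|_2\to0$ implies $X(t_1)\to0$. The lemma
follows by induction over the intervals.
\end{proof}

Next we recall the properties of the Weyl operators $W(f)=e^{a^*(f)-a(f)}$;
see \cite{GV,RS}. They are unitary, they preserve $\cD$, and
\[
W(f)^*a_xW(f)=a_x+f(x),\qquad
W(f)\Omega=e^{-\|f\|_2^2/2}\bigoplus_{n\ge0}\frac{f^{\otimes n}}{\sqrt{n!}} .
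\]
Also $\bU(0,t)W(f)\bU(t,0)=W(U(0,t)f)$. For a $C^1$ curve $f$ in $L^2$, we
have on $\cD$
\begin{equation}\label{eq:dW}
\big(i\partial_tW(f)^*\big)W(f)=-a^*(i\dot f)-a(i\dot f)+\text{a real scalar}.
\end{equation}

Let $\mathcal V(t,s)$ be the propagator of $\bH+N^{-1}\cL_4$. It is defined
sector by sector, where the interaction is bounded, and on the $N$-particle
sector it is the flow of \eqref{eq:N}. Put $W_t=W(\sqrt N\,u(t))$. Then
$W_t^*a_xa_yW_t=NB^0_{xy}+\sqrt NB^1_{xy}+B^2_{xy}$, and so
\[
W_t^*\,N^{-1}\cL_4\,W_t
=N\cL_0+\sqrt N\cL_1+\cL_2+N^{-1/2}\cL_3+N^{-1}\cL_4 .
\]
Here $\cL_0$ is a real scalar and $\cL_1=a^*(w)+a(w)$, with
$w=(V_N*|u|^2)u$. Conjugate by $\bU(0,t)$ and apply \eqref{eq:dW} to
$f=\sqrt N\,U(0,t)u(t)$. By \eqref{eq:Hartree}, $i\dot f=\sqrt N\,U(0,t)w$, so
the linear terms in \eqref{eq:dW} cancel $\sqrt N\cL_1$. Consequently, for a
real function $\vartheta$,
\begin{equation}\label{eq:U}
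\cU(t,s)=e^{i(\vartheta(t)-\vartheta(s))}\,W_t^*\,\mathcal V(t,s)\,W_s
\end{equation}
is a unitary propagator for \eqref{eq:fluct} with $\lambda=N^{-1/2}$, and it
preserves $\cD$.

Finally, $\iint|V_N(x-y)|\,\|B^j_{xy}\xi\|^2\,dx\,dy$ equals $\|A_j\xi\|^2$
for $j=0,2$ and is at most $4\|A_1\xi\|^2$ for $j=1$. Cauchy-Schwarz in
\eqref{eq:Lm} therefore gives
\begin{equation}\label{eq:form}
|\langle\xi,\cL_m\xi'\rangle|\le2\sum_{j+l=m}\|A_j\xi\|\,\|A_l\xi'\| .
\end{equation}
The operators $\cL_2,\cL_3,\cL_4$ change the number of particles by at most
$2,1,0$ respectively. We also have the crude bounds
\begin{equation}\label{eq:crude}
\|A_l\xi\|\le CN^\beta\|(\cN+1)\xi\|,\qquad
\|\cL_m\xi\|\le CN^{2\beta}\|(\cN+1)^2\xi\| .
\end{equation}
The first follows from $\|V_N\|_\infty\le CN^{2\beta}$ and $\|u\|_2=1$. The
second follows from the first by applying \eqref{eq:form} sector by sector.

\section{Proof of Theorem \ref{thm:low} / Sectors with Few Excitations}
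\label{sec:low}

Take $\rho=N^{-3\eps}$, so that $\lambda\le\rho$. Fix an interval $I$ with
$\mu(I)\le\rho^4$, and put
\[
Y_k=\max_{0\le l\le2}\rho^{\,l-2}\|A_l\Pi_k\Phi\|_{L^2(I)} .
\]
The function $f=\Pi_k\Phi$ solves $i\partial_tf=\bH f+F$ with
\[
F=\Pi_k(\cL_2+\lambda\cL_3+\lambda^2\cL_4)\Pi_{k+2}\Phi .
\]
By \eqref{eq:form}, Theorem \ref{thm:smooth} applies with
\[
\sigma_j=2\sum_{l=2-j}^{2}\rho^{\,j+l-2}\|A_l\Pi_{k+2}\Phi\|,
\qquad\text{and}\qquad \|\sigma_j\|_{L^2(I)}\le6\rho^{\,j}Y_{k+2} .
\]
Since $\kappa_j\le N^\eps\rho^{2-j}$ and $\|f(t_0)\|\le1$, we obtain
\[
Y_k\le CkN^\eps+Ck^2N^{2\eps}\rho^2\,Y_{k+2} .
\]
If $k\le3M$, the coefficient of $Y_{k+2}$ is at most $CN^{-2\eps}$. Hence, for
large $N$,
\[
Y_k\le CN^{2\eps}+\tfrac12Y_{k+2},\qquad M\le k\le3M .
\]
Iterating $M$ times gives $Y_M\le CN^{2\eps}+2^{-M}Y_{3M}$. By
\eqref{eq:crude}, $Y_{3M}\le C\rho^{-2}MN^\beta$, while $2^{-M}$ decays faster
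than any power of $N$. So
\[
\|A_l\Pi_M\Phi\|_{L^2(I)}\le Y_M\le CN^{2\eps} .
\]
This bound is the same for every $I$, because we used only $\|\Phi(t)\|=1$.
By Lemma \ref{lem:Hartree}, $[0,T]$ is a union of at most
$C\rho^{-4}=CN^{12\eps}$ such intervals. Adding the squares of the bounds
proves Theorem \ref{thm:low}.

\section{Proof of Theorem \ref{thm:pairs} / The Number of Pair Excitations}
\label{sec:pairs}

Expanding \eqref{eq:Lm} gives
\begin{equation}\label{eq:L2}
\cL_2=d\Gamma(J)+\frac12\iint\Big(K(x,y)a_x^*a_y^*
+\overline{K(x,y)}a_xa_y\Big)\,dx\,dy,
\end{equation}
where
\[
Jf=(V_N*|u|^2)f+\big(V_N*(\bar uf)\big)u,\qquad K(x,y)=V_N(x-y)u(x)u(y).
\]
We identify kernels with operators, and define
\[
\gamma(x,y)=\langle\Psi,a_y^*a_x\Psi\rangle,\qquad
\alpha(x,y)=\langle\Psi,a_xa_y\Psi\rangle .
\]
The next lemma holds for the evolution of the vacuum under any Hamiltonian of
the form \eqref{eq:L2}, whatever the sizes of $J$ and $K$. It is well known
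(see \cite{GV,NN17}), and the appendix contains a proof.

\begin{lemma}\label{lem:quad}
Equation \eqref{eq:fluct} with $\lambda=0$ has a unitary propagator which
preserves $\cD$. The solution with $\Psi(0)=\Omega$ satisfies
\[
\gamma+\gamma^2=\alpha\alpha^*,\qquad
\langle\Psi,(\cN+1)^m\Psi\rangle\le C_m\big(1+\|\alpha\|_{\HS}^2\big)^m,
\]
where $C_m$ depends only on $m$.
\end{lemma}

It therefore suffices to show that $\|\alpha(t)\|_{\HS}\le CN^\eps$ for every
$\eps>0$. We regard $\alpha$ as a vector in the two-particle sector of $\cF$.
From $[a_x,\cL_2]=(Ja)_x+(Ka^*)_x$ and $[a_x,a_y^*]=\delta(x-y)$ we get
\begin{equation}\label{eq:alpha}
i\partial_t\alpha=(h_x+h_y)\alpha+K+E+E^T,\qquad E=J\alpha+K\bar\gamma,
\qquad\alpha(0)=0,
\end{equation}
where $E^T(x,y)=E(y,x)$. By Cauchy-Schwarz,
\[
\iint|V_N(x-y)|\,|f_1(x)u(y)|\,|u(x)f_2(y)|\,dx\,dy\le\|gf_1\|_2\|gf_2\|_2 .
\]
Hence $|\langle f_1,Kf_2\rangle|\le\|gf_1\|_2\|gf_2\|_2$ and
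$|\langle f_1,Jf_2\rangle|\le2\|gf_1\|_2\|gf_2\|_2$. Moreover,
$\gamma^2\le\alpha\alpha^*$ implies
\[
\|g\gamma\|_{\HS}^2=\Tr(g\gamma^2g)\le\Tr(g\alpha\alpha^*g)
=\|g\alpha\|_{\HS}^2 .
\]
For a symmetric function $\xi(x,y)$ we have $\|A_1\xi\|^2=2\|g\xi\|_{\HS}^2$.
Applying the bounds on $J$ and $K$ in $x$ and integrating in $y$, we find
\[
|\langle\xi,E+E^T\rangle|=2|\langle\xi,E\rangle|
\le6\|g\xi\|_{\HS}\|g\alpha\|_{\HS}=3\|A_1\xi\|\,\|A_1\alpha\| .
\]
Also $|\langle\xi,K\rangle|\le A_0\|A_2\xi\|$ by Cauchy-Schwarz.

So Theorem \ref{thm:smooth} applies to \eqref{eq:alpha} with $k=2$,
$\sigma_0=0$, $\sigma_1=3\|A_1\alpha\|$ and $\sigma_2=A_0$. If
$\mu(I)\le\rho^4$, it gives
\[
\sup_I\|\alpha\|_{\HS}+\frac1{2\rho}\|A_1\alpha\|_{L^2(I)}
\le C\|\alpha(t_0)\|_{\HS}+C\rho\|A_1\alpha\|_{L^2(I)}+CN^\eps .
\]
The norm $\|A_1\alpha\|_{L^2(I)}$ is finite by \eqref{eq:crude}. This time we
choose $\rho$ small and independent of $N$, so that the middle term on the
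right can be absorbed:
\[
\sup_I\|\alpha\|_{\HS}\le C\|\alpha(t_0)\|_{\HS}+CN^\eps .
\]
By Lemma \ref{lem:Hartree}, a bounded number of such intervals covers $[0,T]$.
Thus $\sup_{[0,T]}\|\alpha\|_{\HS}\le CN^\eps$. Lemma \ref{lem:quad} and the
choice $\eps=\delta/(2m)$ finish the proof of Theorem \ref{thm:pairs}.

\section{Derivation of the 2d Cubic NLS / Proof of Theorem \ref{thm:main}}
\label{sec:main}

Fix $0<\eps<\frac1{64}$ and $M=\lceil N^\eps\rceil$. Let
$\Phi(t)=\cU(t,0)\Omega$ with $\cU$ from \eqref{eq:U}, and let $\Psi$ be as in
Theorem \ref{thm:pairs}.

\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:norm}
\sup_{0\le t\le T}\|\Phi(t)-\Psi(t)\|\le CN^{-1/2+16\eps} .
\end{equation}
Fix $t$ and a unit vector $\xi\in\cD$. Put $\Xi(s)=\cU(s,t)\xi$ and
$\cR=N^{-1/2}\cL_3+N^{-1}\cL_4$. Then
$\langle\xi,\Phi(t)\rangle=\langle\Xi(0),\Psi(0)\rangle$ and
$\frac d{ds}\langle\Xi,\Psi\rangle=i\langle\Xi,\cR\Psi\rangle$. Since $\cR$
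changes the number of particles by at most one,
\[
|\langle\xi,\Phi(t)-\Psi(t)\rangle|
\le\int_0^T|\langle\Pi_M\Xi,\cR\,\Pi_{M-1}\Psi\rangle|\,ds
+\int_0^T\|\cR(1-\Pi_{M-1})\Psi\|\,ds .
\]
In the first integral, use \eqref{eq:form} and apply Theorem \ref{thm:low} to
both $\Xi$ and $\Psi$. The result is at most $CN^{-1/2}N^{8\eps}N^{8\eps}$. By
\eqref{eq:crude} and Theorem \ref{thm:pairs} with $\delta=1$, the second
integrand is at most
\[
CN^{2\beta}M^{-m}\|(\cN+1)^{m+2}\Psi\|\le CN^{2\beta+1-m\eps},
\]
which is $O(N^{-1})$ for a large fixed $m$. Taking the supremum over $\xi$
proves \eqref{eq:norm}.

\medskip\noindent\textbf{Step 2.} We return to $N$ particles. Let
$P_N=\mathbf 1(\cN=N)$. Then $P_NW_0\Omega=c_N\phi_0^{\otimes N}$, where
$c_N=(e^{-N}N^N/N!)^{1/2}\ge cN^{-1/4}$ by Stirling's formula. By
\eqref{eq:U}, up to a phase,
\[
c_N\psi_N(t)=P_NW_t\Phi(t).
\]
Let $p=|u(t)\rangle\langle u(t)|$ and $\cN_\perp=d\Gamma(1-p)$. This operator
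commutes with $\cN$ and with $W_t$, and $0\le\cN_\perp\le\cN$. Writing
$\Phi=(\Phi-\Psi)+\Psi$, we get
\[
c_N\|\cN_\perp^{1/2}\psi_N\|\le\sqrt N\,\|\Phi-\Psi\|+\|\cN^{1/2}\Psi\|
\le CN^{16\eps}
\]
from \eqref{eq:norm} and Theorem \ref{thm:pairs}. Therefore, uniformly on
$[0,T]$,
\begin{equation}\label{eq:depletion}
\frac1N\langle\psi_N,\cN_\perp\psi_N\rangle\le CN^{-1/2+32\eps}\to0 .
\end{equation}

\medskip\noindent\textbf{Step 3.} We have
$1-p^{\otimes k}\le\sum_{j=1}^k(1-p_{x_j})$. By the symmetry of $\psi_N$,
\[
\|\gamma_N^{(k)}-p^{\otimes k}\|_{\HS}^2
\le2\Tr\big((1-p^{\otimes k})\gamma_N^{(k)}\big)
\le\frac{2k}N\langle\psi_N,\cN_\perp\psi_N\rangle .
\]
The operator $\gamma_N^{(k)}-p^{\otimes k}$ has trace zero and at most one
negative eigenvalue. So its trace norm is at most twice its Hilbert-Schmidt
norm, and it tends to zero by \eqref{eq:depletion}. Finally,
\[
\Tr\big|p^{\otimes k}-|\phi\rangle\langle\phi|^{\otimes k}\big|
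\le2k\|u-\phi\|_2\to0
\]
uniformly on $[0,T]$, by Lemma \ref{lem:Hartree}. Theorem \ref{thm:main} is
proved.

\begin{remark}
Since $\eps$ is arbitrary, the proof gives
$\Tr|\gamma_N^{(k)}-p^{\otimes k}|\le C\sqrt k\,N^{-1/4+\delta}$ for every
$\delta>0$. Only the passage from $u_N$ to $\phi$ comes without a rate.
\end{remark}

\section{Conclusion}

The derivation of the 2d cubic NLS with a switchable quadratic trap reduces to
the Strichartz estimates for one particle. The trap enters only through those
estimates and the identity $h_{x_1}+h_{x_2}=h_z+h_{z'}$. The dimension is used
in an essential way: in 2d the constant $\kappa_2$ is an arbitrarily small
power of $N$, whereas in 3d the same computation gives
$\|V_N\|_{3/2}^{1/2}\sim N^{\beta/2}$. We make no claim about the 3d problem.

\section{Appendix: Quadratic Hamiltonians and the Limiting Equation}

\subsection{Proof of Lemma \ref{lem:quad} / Evolution of the Vacuum}

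Here $N$ is fixed, and the constants in the existence argument may depend on
it. The operator $Q(t)=\bU(0,t)\cL_2(t)\bU(t,0)$ has the form \eqref{eq:L2},
with $J$ bounded, self-adjoint and strongly continuous in $t$, and with $K$
continuous in $L^2(\R^4)$. It changes the number of particles by at most two,
and its norm on the $n$-particle sector is $O(n+1)$. Hence
\begin{align*}
\|(\cN+1)^mQ\xi\|&\le C\|(\cN+1)^{m+1}\xi\|,\\
|\langle\xi,[Q,(\cN+1)^{2m}]\xi\rangle|&\le C\|(\cN+1)^m\xi\|^2 .
\end{align*}
The bounded operators $\Pi_nQ\Pi_n$ obey the same estimates uniformly in $n$.
By Gronwall's inequality their propagators are uniformly bounded on each
$D(\cN^m)$, and by Duhamel's formula they converge on $\cD$ as $n\to\infty$.
Undoing the conjugation by $\bU$ gives the required propagator $\cU_2(t,s)$.

Call an operator of the form $a^*(v)+a(w)$, with $v,w\in L^2$, a field. The
commutator of $Q$ with a field is again a field, which depends boundedly on
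$(v,w)$. Solving the linear equation $i\dot X=[Q,X]$ in the space of fields
shows that conjugation by $\cU_2=\cU_2(t,0)$, and by its inverse, maps fields
to fields.

Given $f\in L^2$, write $\cU_2^*a(f)\cU_2=a^*(v')+a(w')$, and let
\[
X=\cU_2\,a^*(v')\,\cU_2^*=a^*(v)+a(w).
\]
Then $X\Psi=a(f)\Psi$ and $X^*\Psi=0$. So
$\langle\Psi,Za(f)\Psi\rangle=[Z,X]$ for every field $Z$. The choices
$Z=a(e)$ and $Z=a^*(e)$, with $e\in L^2$ arbitrary, give $v=\alpha\bar f$ and
$w=-\gamma f$. Therefore
\[
\langle f,\gamma f\rangle=\|X\Psi\|^2=[X^*,X]
=\|\alpha^*f\|_2^2-\|\gamma f\|_2^2 ,
\]
which is the identity $\gamma+\gamma^2=\alpha\alpha^*$. In particular,
$\|\gamma\|_{\HS}\le\Tr\gamma\le\|\alpha\|_{\HS}^2$.

Wick's rule for products of fields holds in $\Omega$, and hence in $\Psi$. It
expresses
\[
\langle\Psi,\cN(\cN-1)\cdots(\cN-m+1)\Psi\rangle
=\int\langle\Psi,a_{x_1}^*\cdots a_{x_m}^*a_{x_m}\cdots a_{x_1}\Psi\rangle
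\,dx_1\cdots dx_m
\]
as a sum over $(2m-1)!!$ pairings. Each pairing gives a product of traces of
words in $\gamma,\bar\gamma,\alpha,\bar\alpha$, with $m$ letters in total. A
word of length one contributes $\Tr\gamma$. The trace of a longer word is
bounded by the product of the Hilbert-Schmidt norms of its letters. So each
pairing contributes at most $(1+\|\alpha\|_{\HS}^2)^m$, and the moment bound
follows.

\subsection{Existence of $\phi$ in Corollary \ref{cor:Chen}}

\begin{lemma}\label{lem:NLS}
Let $b_0\ge0$ and $\phi_0\in H^1$, and let $\eta_1,\eta_2$ be as in Corollary
\ref{cor:Chen}. Then \eqref{eq:NLS} has a unique solution in the class
\eqref{eq:class} with $T=T_0$.
\end{lemma}

\begin{proof}
Let $\phi$ and $\tilde\phi$ be two solutions in this class. Apply
\eqref{eq:S1} and \eqref{eq:S2} on successive intervals where both have small
$L^4_{t,x}$ norm. This gives
\begin{equation}\label{eq:Lip}
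\|\phi-\tilde\phi\|_{L^\infty_tL^2_x\cap L^4_{t,x}}
\le C\|\phi(0)-\tilde\phi(0)\|_2,
\end{equation}
with $C$ depending on the solutions only through a bound for their $L^4_{t,x}$
norms. Uniqueness follows.

For Schwartz data the defocusing equation has a global solution, and all the
norms $\|x^a\partial^b\phi(t)\|_2$ are locally bounded in time
\cite[Theorem 1.3 and Corollary 1.4]{CS}. We bound such a solution in terms of
the $H^1$ norm of its data. Let
\[
\ddot\zeta_l+\eta_l\zeta_l=0,\qquad\zeta_l(0)=1,\qquad\dot\zeta_l(0)=0 .
\]
By \eqref{eq:switch} and Sturm comparison with $\cos(t\sqrt{\sup\eta_l})$, we
have $\zeta_l>0$ on $[0,T_0]$. Following \cite{Carles,Chen}, define $v$ by the
lens transform
\[
\phi(t,x)=\frac1{\sqrt{\zeta_1\zeta_2}}
\exp\Big(i\sum_{l}\frac{\dot\zeta_l}{2\zeta_l}(x^{(l)})^2\Big)\,
v\Big(t,\frac{x^{(1)}}{\zeta_1},\frac{x^{(2)}}{\zeta_2}\Big).
\]
Then $v(0)=\phi(0)$ and
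\[
i\partial_tv=-\sum_l\frac{\partial_l^2v}{2\zeta_l^2}
+\frac{b_0}{\zeta_1\zeta_2}|v|^2v .
\]
When we differentiate
\[
\mathcal E(t)=\sum_l\frac{\|\partial_lv\|_2^2}{2\zeta_l^2}
+\frac{b_0\|v\|_4^4}{2\zeta_1\zeta_2},
\]
only the derivatives of the coefficients contribute. So
$|\dot{\mathcal E}|\le C\mathcal E$, and
$\|\phi(t)\|_4\le C\|v(t)\|_{H^1}$ is bounded on $[0,T_0]$ in terms of
$\|\phi(0)\|_{H^1}$.

Now approximate $\phi_0$ in $H^1$ by Schwartz functions. By this bound and
\eqref{eq:Lip}, the corresponding solutions converge in the space
\eqref{eq:class}. Their limit solves \eqref{eq:NLS}.
\end{proof}

The solution used in \cite{Chen} is the lens transform of an $H^1$ solution.
It is bounded in $L^4_x$, so it coincides with the solution of Lemma
\ref{lem:NLS}.

\end{document}
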